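# The sharp decoherence threshold for the sign problem in many-body Wigner dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signed-particle solutions of the Wigner equation have a cost that grows exponentially in the time $T$, the number $N$ of degrees of freedom, and $1/\hbar$. We determine how much momentum diffusion $D$ removes this sign problem. For analytic local interactions and $C\hbar^{4/3}\le D\le\hbar$, the Wigner propagator is within $\exp(CNTe^{-cD^3/\hbar^4})-1$ of a Markov kernel in total variation. When this error is small, a classical algorithm samples the dynamics in polynomial time. The exponent $D^3/\hbar^4$ is optimal, so the semiclassical threshold is $D\asymp\hbar^{4/3}(\log N)^{1/3}$.

## 1. Introduction

We study the Wigner equation on $\mathbb R^N\times\mathbb R^N$,
$$\partial_tW+p\cdot\nabla_xW=D\Delta_pW+\frac i\hbar\Big[V\big(x+\tfrac{\hbar y}2\big)-V\big(x-\tfrac{\hbar y}2\big)\Big]W,\qquad y=-i\nabla_p, \tag{1}$$
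with $0<\hbar\le1$. The case $D=0$ is a closed system. For $D>0$, (1) is the standard Lindblad model of position decoherence, with dissipator $-D\hbar^{-2}\sum_a[x_a,[x_a,\rho]]$.

**Assumption.** Up to a linear function, $V=\sum_{e\in E}V_e$. Each $V_e$ is real and depends on at most $q$ coordinates, and each coordinate occurs in at most $q$ terms. Moreover
$$V_e(x)=\int e^{ik\cdot x}\mu_e(dk),\qquad \mu_e\text{ a finite measure},\qquad\int|k|_1^2\,e^{|k|_1}\,|\mu_e|(dk)\le1 .$$

In suitable units this covers cosine, Gaussian and three-dimensional soft Coulomb interactions on any graph of bounded degree. The coupling need not be weak, and the classical flow may be chaotic.

Let $S_T$ be the solution operator of (1) on finite signed measures. Let $\|\cdot\|$ denote the total variation norm and the induced operator norm. Put
$$\Lambda=\min\big\{D^3/\hbar^4,\ (D/\hbar^3)^{1/2}\big\}.$$
Thus $\Lambda=D^3/\hbar^4$ when $D\le\hbar$. Constants $C,c>0$ depend only on $q$.

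### Results

**Theorem 1 (removal of the sign problem).** Let $\Lambda\ge C$ and $T\ge1$, and put $\epsilon_*=CNTe^{-c\Lambda}$.

(a) There are a Markov kernel $\mathsf M$ on phase space and an integer $n\le C\Lambda T$ such that
$$\|S_T-\mathsf M^n\|\le e^{\epsilon_*}-1 .$$

(b) For every $W_0\in L^1$ there is a single random walker, with final position $z$ and weight $w$, such that $|w|\le e^{\epsilon_*}\|W_0\|$ and $\mathbb E[wA(z)]=\int A\,S_TW_0$ for all bounded $A$.

For the next theorem, the following have unit cost: real arithmetic, elementary functions, uniform random numbers, evaluating $V_e$ and its derivatives at complex points, and drawing $k$ from the normalized measure $|k|_1^2e^{|k|_1}|\mu_e|$. The normalizing constant and the phase of $\mu_e$ at $k$ are known.

**Theorem 2 (polynomial-time simulation).** Let $T\ge1$, $0<\varepsilon\le\frac12$ and $\Lambda\ge C\log(NT/\varepsilon)$. Given $z_0=(x_0,p_0)$, a randomized algorithm outputs a point whose law is within $\varepsilon$ of $S_T\delta_{z_0}$ in total variation. Its cost is polynomial in $N$, $T$, $1/\varepsilon$, $1/\hbar$, $D$, $|p_0|_\infty$ and $\sup|\nabla V|_\infty$.

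If $W_0\ge0$, drawing $z_0$ from $W_0$ therefore samples $W(T)$, and in particular the joint law of all positions. With $L=\log(NT/\varepsilon)$, the hypothesis reads
$$D\ \ge\ C\max\{\hbar^{4/3}L^{1/3},\ \hbar^3L^2\}.$$

**Theorem 3 (sharpness).** Let $V=\frac13\sum_a(x_a-\sin x_a)$, $0\le D\le\hbar$ and $\hbar\le e^{-C(1+\Lambda)}$. There is a pure Gaussian initial state for which
$$\|W(1)\|\ge\big(1+e^{-C(1+\Lambda)}\big)^N .$$

Any random measure $\sum w_i\delta_{z_i}$ with mean $W(1)$ satisfies $\mathbb E\sum|w_i|\ge\|W(1)\|$. Take $N$ large, $\hbar\le N^{-1/2}$ and $D\le c\hbar^{4/3}(\log N)^{1/3}$. Then every unbiased signed-particle method needs expected total weight at least $e^{\sqrt N/2}$ in this example. If $c$ is replaced by a large constant, total weight $1+o(1)$ suffices for every admissible $V$.

### Previous work

*Signed particles.* For $D=0$, Shao and Xiong [1] bound the variance of the signed branching random walk by $e^{2\breve\xi T}$, up to a linear factor. Here $\breve\xi$ is the mass of the positive part of the Wigner kernel, typically of order $N/\hbar$. Their stationary phase method reduces the rate by a factor $\alpha_*<1$ and introduces a bias. Particle annihilation is effective in practice [2]. Huang, Shao and Zhang [3] prove that annihilation on a mesh gives a variance bound linear in time. That method is biased, and its bound contains the number of cells, which is exponential in $N$.

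*Decoherence.* Hernández, Ranard and Riedel [4] approximate the Lindblad evolution by the classical Fokker–Planck evolution, with diffusion in both $x$ and $p$. Their error is $O\big(TN^{3/2}(\hbar^2D^{-3/2}+\hbar^{1/2})\big)$, and they deduce a simulation algorithm. They need only bounded second and third derivatives of $V$. An error $\varepsilon$ requires $D\gtrsim\hbar^{4/3}N(T/\varepsilon)^{2/3}$ and also $\hbar\lesssim\varepsilon^2N^{-3}T^{-2}$. They show in [5] that the power $4/3$ is optimal for classical correspondence. Related correspondence theorems are [6, 7] and, for subelliptic diffusion, [8].

Layton, Sagawa and Funo [9] characterize exact preservation of Wigner positivity under collisional noise. González-García, Gorshkov, Cirac and Trivedi [10] simulate bosonic lattices efficiently when loss and gain rates exceed the intersite couplings. In our units this corresponds to $D\gtrsim\hbar$ in both $x$ and $p$.

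*What is new.* Theorems 1 and 2 replace the factor $N(T/\varepsilon)^{2/3}$ by $\log^{1/3}(NT/\varepsilon)$, and they need noise only in $p$. At $D=\hbar$ they reach times and system sizes $e^{c/\hbar}$, where [4] reaches powers of $1/\hbar$. The kernel $\mathsf M$ contains the quantum corrections to all orders; Section 7 shows that the classical equation cannot achieve this accuracy. Theorem 3 is the easy direction. It combines the scaling of [5] with the known Airy form of noisy cubic phase states [11, 12].

We do not treat friction, the Coulomb singularity, or interaction graphs of unbounded degree. The constants are not optimized.

*Method.* We write one step of the propagator as a complex Gaussian functional, in the spirit of Feynman and Vernon [13], and shift it to its exact saddle point. An energy estimate with exponential weights, as in Davies's method [14], retains the cancellations that the Hahn–Jordan decomposition discards. A cluster expansion then shows that the propagator is positive and log-concave on a large box, uniformly in $N$.

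## 2. One step in a moving frame

We may assume that each $\mu_e$ has compact support. Indeed, the term of (1) generated by $V_e$ has operator norm at most $2\|\mu_e\|/\hbar$, so truncating $\mu_e$ far out changes $S_T$ arbitrarily little. The same holds for the derivatives of $V_e$ used below. None of our bounds depends on the truncation.

Fix a small $\tau_0=\tau_0(q)$. Let $\tau_*=\min\{\tau_0,(\hbar/2D)^{1/2}\}$, $n=\lceil T/\tau_*\rceil$ and $\tau=T/n$. Define
$$\sigma=\sqrt{2D\tau},\qquad \ell=\sigma\tau,\qquad h=\frac\hbar{\sigma\ell}\ge1,\qquad R=\frac1{9h^2\ell}.$$
Then $R^2=\frac8{81}D^3\tau^5\hbar^{-4}$. Once $\tau_0$ is fixed,
$$R^2\asymp\Lambda,\qquad n\le C\Lambda T. \tag{2}$$
The constants in the lemmas and the proposition below do not depend on $\tau_0$. We take $\tau_0$ small enough that each quantity $C\tau^2$ is as small as required. We then take $\Lambda$, and hence $R$, large.

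Let $(\bar x,\bar p)$ be the Newtonian trajectory from $z_0$. Put $t=\tau s$, $x=\bar x+\ell X$ and $p=\bar p+\sigma P$. For $0\le s\le1$, equation (1) becomes
$$\partial_sf=-P\cdot\nabla_Xf-\tfrac12Y^2f+\sum_e\Phi_e(s;X,Y)f,\qquad Y=-i\nabla_P, \tag{3}$$
where
$$\Phi_e=i\tau^2\,Y\cdot\Gamma_e,\qquad\Gamma_e(X,Y)=\int_{-1/2}^{1/2}\frac{\nabla V_e\big(\bar x+\ell(X+rhY)\big)-\nabla V_e(\bar x)}\ell\,dr .$$
The operators $X$ and $Y$ commute. Write $Z=(X,Y)$ and $\mathcal T_\rho=\{|\operatorname{Im}Z|_\infty\le\rho\}$. We usually suppress $s$.

On $\mathcal T_{3R}$, the argument of $\nabla V_e$ has imaginary part at most $\frac12$, so the derivatives of $V_e$ of orders 2 to 4 are bounded by $C$. The function $\Gamma_e$ is even in $Y$, real for real $Z$, and zero at $0$. Hence on $\mathcal T_{3R}$
$$|\nabla_X\Gamma_e|\le C,\qquad|\nabla^2\Gamma_e|\le Ch^2\ell\le C/R,\qquad|\nabla_Y\Gamma_e|\le C|Y|/R . \tag{4}$$
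In estimates for a single term $e$, norms involve only the coordinates of $e$.

Call $Z^*=(X^*,Y^*)$ a *base point* if $X^*$ is real, $Y^*$ is purely imaginary, and $|Z^*|_\infty\le R$. Given a base point, set
$$\Psi_e(Z)=\Phi_e(Z^*+Z)-\Phi_e(Z^*)-\nabla\Phi_e(Z^*)\cdot Z .$$
For a set $A$ of coordinates, put
$$H(y)=|y|\min(|y|,R),\qquad Q_A(Z)=\sum_{a\in A}\big(H(X_a)+|Y_a|^2\big).$$
Note that $H(y+y')\le4H(y)+4H(y')$. Call a function *elementary* if it is the Fourier transform of a compactly supported finite measure. Each $\Phi_e$ and $\Psi_e$ is an affine function plus an elementary one.

**Lemma 4.**

(a) If $|Z|_\infty\le R$, then $|\nabla^i\Phi_e|\le C\tau^2R^{2-i}$ for $i=0,1,2$.

(b) $\Psi_e=\tau^2\sum_{|\alpha|\in\{2,3\}}R^{2-|\alpha|}Z^\alpha\varphi_{e,\alpha}(Z)$, where each $\varphi_{e,\alpha}$ is elementary and bounded by $C$ on $\mathcal T_{2R}$.

(c) On $\mathcal T_{2R}$, $|\operatorname{Re}\Psi_e|\le C\tau^2Q_e$ and $\operatorname{Re}\Phi_e(Z^*+Z)\le C\tau^2(R^2+Q_e)$.

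*Proof.* Part (a) follows from (4). Put
$$d_1=\Gamma_e(Z^*+Z)-\Gamma_e(Z^*),\qquad d_2=d_1-\nabla\Gamma_e(Z^*)Z=\int_0^1(1-t)\nabla^2\Gamma_e(Z^*+tZ)[Z,Z]\,dt .$$
Then $\Psi_e=i\tau^2(Y\cdot d_1+Y^*\cdot d_2)$, which gives (b).

By (4), both $|d_1|$ and $|d_2|$ are at most $C(|Z|+|Y|^2/R)$, and $|d_2|\le C|Z|^2/R$. Since $|\operatorname{Im}Y|\le C\min(|Y|,R)$,
$$|Y^*||d_2|+|\operatorname{Im}Y||d_1|\le C\big(H(|Z|)+|Y|^2\big)\le CQ_e .$$

It remains to bound $\operatorname{Re}Y\cdot\operatorname{Im}d_1$. For real $X,\alpha,\beta$, the quantity $\operatorname{Im}\Gamma_e(X,\alpha+i\beta)$ vanishes if $\beta=0$. By evenness it also vanishes if $\alpha=0$. It is therefore bounded by $C|\alpha||\beta|/R$. Together with the bound on $\nabla_X\Gamma_e$, this gives $|\operatorname{Im}d_1|\le C(|\operatorname{Im}X|+|Y|)$. Since $|\operatorname{Im}X_a|^2\le2H(X_a)$, the first bound in (c) follows. The second follows from the first, from (a), and from $R|Z|\le C(R^2+Q_e)$. ∎

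Part (c) is the cancellation we exploit: $\Psi_e$ has cubic terms, but its real part grows at most quadratically.

## 3. A Gaussian calculus

Without the $\Phi_e$, equation (3) describes a Brownian motion $P=B$ and its integral $X$. For each coordinate, parametrize the endpoint at $s=1$ by
$$u=\big(P,\sqrt3(2X-P)\big)=\int_0^1\nu\,dB,\qquad\nu(s)=\big(1,\sqrt3(1-2s)\big).$$
The components of $\nu$ are orthonormal, so $u$ has the standard Gaussian density $g$. Put $\bar\nu(s)=\int_0^s(s-r)\nu(r)\,dr$.

For a complex vector measure $j$ on $[0,1]$, write $j\cdot Z=\int Z(s)\cdot dj(s)$. Define
$$\langle e^{j\cdot Z}\rangle_v=g(v)\exp\big(j\cdot m_v+\tfrac12\,j\cdot\mathsf Cj\big). \tag{5}$$
Here $m_v$ and the symmetric kernel $\mathsf C$ act on each coordinate separately:
$$m_v(s)=\big(\bar\nu(s)\cdot v,\ i\nu(s)\cdot v\big),\qquad\mathsf C_{YY}(s,r)=\nu(s)\cdot\nu(r),$$
$$\mathsf C_{XX}(s,r)=\int_0^1(s-t)_+(r-t)_+dt-\bar\nu(s)\cdot\bar\nu(r),\qquad\mathsf C_{XY}(s,r)=i\big[(s-r)_+-\bar\nu(s)\cdot\nu(r)\big].$$

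Formula (5) is the density at $v$ of the free evolution from $\delta_0$, with the operators $e^{j\cdot Z}$ inserted in time order. To see this, let $j=i(\alpha,\beta)$ with $\alpha,\beta$ real. Since $e^{i\beta Y}$ is a momentum kick by $-\beta$, that density is $\mathbb E[e^{i\int Xd\alpha};\,u\in dv]/dv$ for the process $P(s)=B(s)-\beta[0,s]$. Conditioning on $\int\nu\,dB=v+\int\nu\,d\beta$ gives (5). Complex $j$ follows by analyticity.

We extend $\langle\cdot\rangle_v$ by superposition to products of:

- factors $\exp\int_0^1\Psi(s;Z(s))\,ds$, with $\Psi$ affine plus elementary, uniformly in $s$;
- polynomials, exponentials and elementary functions of finitely many $Z(s_i)$.

To do so, expand the exponential of the elementary part of $\Psi$ in a power series, and represent monomials by Cauchy's formula. The term of order $m$ is a superposition of exponentials $e^{j\cdot Z}$ with total mass $e^{O(m+1)}/m!$, with $\|j\|=O(m+1)$, and with $\operatorname{Re}j$ bounded. Since $\operatorname{Re}\mathsf C$ is positive semidefinite, (5) is then $e^{O(m+1)}$. So the series converges absolutely, and is entire in $v$ and in all shift parameters. Each term $G$ has the value $g(v)[e^{\partial\cdot\mathsf C\partial/2}G](m_v)$, so the result does not depend on the representation. These crude bounds are used only for convergence.

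This series is the Dyson series of the corresponding evolution equation. In particular, for $F\subset E$ and $\Phi_F=\sum_{e\in F}\Phi_e$,
$$K_F(u)=\big\langle e^{\int\Phi_F}\big\rangle_u$$
is the solution at $s=1$ of (3), started from $\delta_0$, with only the terms in $F$. It has total mass one because $\Phi_e(X,0)=0$. The kernel $K=K_E$ is $S_\tau\delta_{z_0}$ in the coordinates $u$.

The functional factorizes over disjoint sets of coordinates. It also satisfies
$$\langle G\rangle_{u+v}=\frac{g(u+v)}{g(v)}\,e^{\,j\cdot m_v-\frac12j\cdot\mathsf Cj}\,\big\langle e^{-j\cdot Z}\,G(Z+m_u+\mathsf Cj)\big\rangle_v . \tag{6}$$
For exponentials this is immediate from (5), and the general case follows by superposition.

## 4. The energy estimate

In this section $\langle\cdot\rangle_v$ is taken over a set $A$ of $k$ coordinates, and $v\in\mathbb C^{2k}$ satisfies $|\operatorname{Im}v|_\infty\le1$.

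**Lemma 5.** Let $c_0=e^{-12}/4$. Suppose that $\Psi$ is affine plus elementary and that $\operatorname{Re}\Psi\le\kappa+c_0Q_A$ on $\mathcal T_R$ for all $s$. Let $\varphi_i$ be elementary, with $|\varphi_i|\le1$ on $\mathcal T_R$. Then
$$\Big|\Big\langle e^{\int\Psi}\prod_i\varphi_i(Z(s_i))\Big\rangle_v\Big|\le C^k\exp\Big(\kappa-c\sum_{a\in A}H(v_a)\Big).$$

*Proof.* **Step 1: reduction to $L^2$.** Let $U(z,z')$ be the kernel of the evolution with these insertions, from $z'$ to $z$, in the coordinates $z=(X,P)$. It is entire. Up to a factor $C^k$, we must bound $U(z_v,0)$, where $z_v$ corresponds to $v$.

For real $b,b'$, let $\xi$ be the cubic path with $(\xi,\dot\xi)(0)=b'$ and $(\xi,\dot\xi)(1)=b$. In the frame moving with $\xi$, we see that $U(z+b,z'+b')$ is the kernel associated with $\Psi(X+\xi,Y)+i\ddot\xi\cdot Y$ and $\varphi_i(X+\xi,Y)$. By analytic continuation, $U(z+ib,z'+ib')$ is the kernel of
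$$\partial_sf=\big[-P\cdot\nabla_X-\tfrac12Y^2+\Psi(X+i\xi,Y)-\ddot\xi\cdot Y\big]f, \tag{7}$$
with $\varphi_i(X+i\xi,Y)$ applied at time $s_i$.

By the mean value property, $U(z_v,0)$ equals its average against a smooth radial probability density on the unit disc in each of its $4k$ complex variables. Fix the imaginary parts in this average; then $|\xi|_\infty,|\ddot\xi|_\infty\le C$. It therefore suffices to prove
$$\|f(1)\|_{L^2(\operatorname{Re}z_v+[-1,1]^{2k})}\le C^ke^{\kappa-c\sum H(v_a)}\|f(0)\|_{L^2} \tag{8}$$
for solutions of (7) with smooth data supported in $[-1,1]^{2k}$.

Such solutions and their derivatives decay faster than any exponential. Indeed, the affine part of (7) has an explicit Gaussian propagator, and the elementary part is bounded on every exponentially weighted Sobolev space. This justifies the calculations below.

**Step 2: the weight.** Let $\theta$ be a standard Gaussian conditioned to lie in $[-R,R]$. Let $\mathbb E_y$ denote expectation under its law tilted by $e^{y\theta}$, and let $y^\flat$ be the point of $[-R,R]$ nearest to $y$. Integration by parts gives
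$$\mathbb E_y(\theta-y^\flat)^2\le\mathbb E_y\big[(\theta-y^\flat)(\theta-y)\big]\le1 .$$
Since $yy^\flat=H(y)$ and $R\ge4$, it follows that
$$y\,\mathbb E_y\theta\ge\tfrac12H(y)-2,\qquad\tfrac12\mathbb E_y\theta^2\le1+H(y),\qquad|y'\,\mathbb E_y\theta|\le H(y)+2H(y')+2 . \tag{9}$$
Integrating $|\mathbb E_y\theta-y^\flat|\le1$ in $y$ gives
$$\tfrac14H(y)-4\le\log\mathbb Ee^{y\theta}\le\tfrac12y^2+|y| . \tag{10}$$

**Step 3: the estimate.** Let $\theta=(\theta^X,\theta^P)$ have $2k$ independent components with the untilted law. Put $\lambda=e^{-6s}$, $y=\lambda z$ and $f_\theta=e^{\theta\cdot y/2}f$.

Conjugation by this weight replaces $Y$ by $Y+i\lambda\theta^P/2$, so all arguments stay in $\mathcal T_R$. In particular, the insertions do not increase $\|f_\theta\|_2$. The damping $-\frac12Y^2$ absorbs both $c_0|Y|^2$ and $|\ddot\xi\cdot Y|\le\frac14|Y|^2+Ck$. Hence, between insertions,
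$$\frac d{ds}\|f_\theta\|_2^2\le\int\Big[-6\,\theta\cdot y+\theta^X\cdot y^P+\tfrac12|\theta^P|^2+8c_0\sum_aH(X_a)+2\kappa+Ck\Big]e^{\theta\cdot y}|f|^2dz .$$
Here $8c_0H(X_a)\le8c_0\lambda^{-2}H(y_a^X)\le2H(y^X_a)$.

Now average over $\theta$. By (9), the first four terms in the bracket contribute, for each coordinate, at most
$$\big[-3H(y^X)-3H(y^P)\big]+\big[H(y^X)+2H(y^P)\big]+H(y^P)+2H(y^X)+C=C .$$
So $\int(\mathbb Ee^{\theta\cdot y})|f|^2dz$ grows by a factor of at most $e^{2\kappa+Ck}$ on $[0,1]$. The upper bound in (10) at $s=0$ and the lower bound at $s=1$ give (8). ∎

From now on, $\Psi_e$ is defined along a continuous path $Z^*(s)$ of base points.

**Lemma 6.** Let $F,F'$ be disjoint sets of terms supported in $A$. For $e\in F$, let $t_e\in[0,1]$ and let $n_e$ be an integer with $0\le n_e\le c_1R^2$, where $c_1=c_1(q)$ is small. Then
$$\Big|\Big\langle\prod_{e\in F}\frac{(\int\Psi_e)^{n_e}}{n_e!}e^{t_e\int\Psi_e}\ \cdot\ e^{\int\Phi_{F'}(Z^*+Z)}\Big\rangle_v\Big|\le C^k(C\tau^2)^{\sum n_e}\exp\Big(C\tau^2R^2|F'|-c\sum_{a\in A}H(v_a)\Big).$$

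*Proof.* Expand each factor in $(\int\Psi_e)^{n_e}$ by Lemma 4(b), and fix its time and multi-index. Write each linear factor $Z_i(s)$ arising from $e$ as
$$Z_i(s)=\frac1{2\pi i}\oint_{|b|=n_e^{-1/2}}e^{bZ_i(s)}\,\frac{db}{b^2}.$$
Each copy of $\Psi_e$ then costs at most $C\tau^2(n_e+n_e^{3/2}/R)\le C\tau^2n_e$. The factorials absorb the powers of $n_e$, since $n_e^{n_e}/n_e!\le C^{n_e}$.

What remains of these factors is a product of elementary functions bounded by $1$ on $\mathcal T_{2R}$, times one exponential $e^{j\cdot Z}$. The part $j_a$ of $j$ at coordinate $a$ satisfies $\|j_a\|\le3\sum_{e\ni a}n_e^{1/2}$. Thus
$$\|j_a\|\le3q\sqrt{c_1}\,R,\qquad\sum_a\|j_a\|^2\le C\sum_en_e .$$

By (6), $\langle e^{j\cdot Z}G\rangle_v=e^{j\cdot m_v+j\cdot\mathsf Cj/2}\langle G(Z+\mathsf Cj)\rangle_v$. For small $c_1$ we have $|\mathsf Cj|_\infty\le R$. Also $Q_A(Z+\mathsf Cj)\le4Q_A(Z)+C\sum\|j_a\|^2$. So by Lemma 4(c), Lemma 5 applies with $\kappa=C\tau^2R^2|F'|+C\sum n_e$.

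Finally, $|j\cdot\mathsf Cj|\le C\sum n_e$, and
$$|j\cdot m_v|\le C\sum_a\|j_a\||v_a|\le\sum_a\Big(\tfrac c2H(v_a)+C\|j_a\|^2\Big),$$
where $c$ is the constant of Lemma 5. The last step is Young's inequality when $|v_a|\le R$, and uses the smallness of $c_1$ otherwise. ∎

## 5. Positivity of the propagator

Call two terms adjacent if they share a coordinate. Each term is adjacent to at most $q^2$ terms, itself included. Hence at most $C^m$ connected sets of $m$ terms contain a given term. We use the following standard fact [15, 16].

**Lemma 7.** Suppose $|\omega_\gamma|\le\eta^{|\gamma|}$ for all nonempty connected $\gamma\subset E$, with $\eta\le\eta_0(q)$. Extend $\omega$ multiplicatively over connected components, and put $\Xi_F=\sum_{\gamma\subset F}\omega_\gamma$. Then $\Xi_F\ne0$, and $|\Xi_F/\Xi_{F\setminus e}-1|\le C\eta\le\frac12$ for $e\in F$.

*Proof.* Let $\gamma^+$ be the set of terms adjacent to a term of $\gamma$. Then
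$$\frac{\Xi_F}{\Xi_{F\setminus e}}=1+\sum_{\substack{e\in\gamma\subset F\\ \gamma\text{ connected}}}\omega_\gamma\,\frac{\Xi_{F\setminus\gamma^+}}{\Xi_{F\setminus e}} . \tag{11}$$
By induction on $|F|$, the last ratio has modulus at most $2^{q^2|\gamma|}$. Now sum over $\gamma$. ∎

For connected $\gamma$, define on the coordinates of $\gamma$
$$w_\gamma(v)=\Big\langle\prod_{e\in\gamma}\big(e^{\int\Psi_e}-1\big)\Big\rangle_v .$$
Since $e^x-1=\int_0^1xe^{tx}dt$, Lemma 6 with $n_e=1$ gives
$$|w_\gamma(v)|\le(C\tau^2)^{|\gamma|}\exp\Big(-c\sum_aH(v_a)\Big). \tag{12}$$
So for complex $v$ with $|v|_\infty\le1$, Lemma 7 applies to $\omega_\gamma=w_\gamma/g$ with $\eta=C\tau^2$. By factorization, the resulting partition function is
$$\Xi_F(v)=\big\langle e^{\sum_{e\in F}\int\Psi_e}\big\rangle_v\big/g(v).$$

The symmetry $\Psi_e(\overline X,-\overline Y)=\overline{\Psi_e(X,Y)}$ shows that the operator $\Psi_e$ preserves real functions. Therefore $\Xi_F(v)$ is real for real $v$, and Lemma 7 shows that it is positive.

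**Proposition 8.** Let $\Omega=[-R/6,R/6]^{2N}$. The following hold uniformly in $z_0$.

(i) $K_F>0$ on $\Omega$ for every $F\subset E$.

(ii) On $\Omega$, $|\nabla\log K|_\infty\le CR$, and every row of $I+\nabla^2\log K$ has $\ell^1$ norm at most $\frac14$.

(iii) $\int_{\Omega^c}|K|\le\exp(CNe^{-cR^2})-1$.

*Proof.* **(i)** Let $u\in\Omega$, so that $|m_u|_\infty\le R/2$. At a base point, $\Phi_F$ and $\nabla_X\Phi_F$ are real and $\nabla_Y\Phi_F$ is imaginary. By the form of $\mathsf C$ and Lemma 4(a), the map $Z\mapsto m_u+\mathsf C\nabla\Phi_F(Z)$ preserves continuous paths of base points. It is a contraction in the supremum norm, with constant $C\tau^2$.

Let $Z^*$ be its fixed point, and put $j=\nabla\Phi_F(Z^*)\,ds$. Then (6) gives
$$K_F(u+v)=g(u+v)\,e^{\mathcal S+j\cdot m_v}\,\Xi_F(v),\qquad\mathcal S=\int\Phi_F(Z^*)-\tfrac12\,j\cdot\mathsf Cj\in\mathbb R . \tag{13}$$
Taking $v=0$ proves (i).

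**(ii)** Take $F=E$ in (13), and let $v_i$ be one of the two components of $v_a$. Let $E_a$ be the set of terms not containing $a$. Then $\Xi_{E_a}$ does not depend on $v_a$, so $\partial_i\log\Xi_E=\partial_i\log(\Xi_E/\Xi_{E_a})$.

By Lemma 7, $\log(\Xi_E/\Xi_{E_a})$ is holomorphic and bounded by $C\tau^2$ on the unit polydisc. Cauchy's estimate bounds $\partial_i\log\Xi_E$ by $C\tau^2$ on the polydisc of radius $\frac12$. A second application bounds its derivative at $0$ along any vector of signs by $C\tau^2$. Hence $\sum_{i'}|\partial_{i'}\partial_i\log\Xi_E(0)|\le C\tau^2$. Differentiating the logarithm of (13) in $v$ now gives (ii).

**(iii)** We first show that, for every $F$,
$$\int_\Omega K_F\le\exp(CNe^{-cR^2}). \tag{14}$$
Use the base point $Z^*=0$, for which $\Psi_e=\Phi_e$. Then $w_\gamma$ is an alternating sum of kernels of mass one, so $\int w_\gamma=0$. Its integral over the box is thus minus its integral over the complement. By (12), this has modulus at most $(C\tau^2)^{|\gamma|}e^{-cR^2}$. Expanding $K_F$ over subsets of $F$ and factorizing gives
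$$\int_\Omega K_F\le\prod_{\gamma\text{ connected}}\big(1+(C\tau^2)^{|\gamma|}e^{-cR^2}\big).$$
Since $|E|\le qN$, this proves (14).

Now let $u\notin\Omega$, and let $B=\{a:|u_a|_\infty>R/6\}$. Write $u=u^0+v$, where $u^0$ vanishes on $B$ and $v$ vanishes off $B$. Let $F'$ be the set of terms that meet $B$, and put $F=E\setminus F'$. Take $Z^*$, $j$ and $\mathcal S$ from part (i) for the pair $(F,u^0)$. Since $j$ vanishes on $B$, we have $j\cdot m_v=0$. So (6) gives
$$K(u)=\frac{g(u^0)}{g(0)}\,e^{\mathcal S}\Big\langle e^{\sum_{e\in F}\int\Psi_e}\,e^{\int\Phi_{F'}(Z^*+Z)}\Big\rangle_v .$$

Let $\bar B$ consist of $B$ and the coordinates of $F'$. Expand $\prod_{e\in F}\big(1+(e^{\int\Psi_e}-1)\big)$ over subsets of $F$. In each subset, let $\gamma$ be the union of the components that meet $\bar B$. Let $A_\gamma$ consist of $\bar B$ and the coordinates of $\gamma$, and let $F_\gamma$ be the set of terms disjoint from $A_\gamma$. The remaining components form an arbitrary subset of $F_\gamma$. Summing over them and dividing by (13) gives
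$$\frac{K(u)}{K_F(u^0)}=\sum_\gamma(2\pi)^{|A_\gamma|}\Big\langle\prod_{e\in\gamma}\big(e^{\int\Psi_e}-1\big)\,e^{\int\Phi_{F'}(Z^*+Z)}\Big\rangle_v\ \frac{\Xi_{F_\gamma}(0)}{\Xi_F(0)},$$
where the bracket is taken over $A_\gamma$.

Both $|A_\gamma|$ and $|F\setminus F_\gamma|$ are at most $C(|B|+|\gamma|)$. Apply Lemma 6 to the bracket and Lemma 7 to the ratio. Every component of $\gamma$ meets $\bar B$, so $\sum_\gamma(C\tau^2)^{|\gamma|}\le C^{|B|}$. We obtain
$$|K(u)|\le K_F(u^0)\prod_{a\in B}C\exp\big(C\tau^2R^2-cH(u_a)\big).$$

For $a\in B$ we have $H(u_a)\ge R^2/36$. So for small $\tau_0$, each factor in the product integrates over $\{|u_a|_\infty>R/6\}$ to at most $\delta=Ce^{-cR^2}$. The kernel $K_F$ is standard Gaussian in the coordinates of $B$, so the integral of $K_F(u^0)$ over the box in the other coordinates is at most $\int_\Omega K_F$. Summing over $B\ne\emptyset$ and using (14),
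$$\int_{\Omega^c}|K|\le\big((1+\delta)^N-1\big)\exp(CNe^{-cR^2}).$$
This proves (iii). ∎

**Proof of Theorem 1.** Let $\mathsf M(z_0,\cdot)$ be the law with density $K^+=K\mathbf 1_\Omega/\int_\Omega K$, expressed in the original coordinates. Since $\int K=1$,
$$\|K-K^+\|\le2\int_{\Omega^c}|K|\le\exp(CNe^{-cR^2})-1 .$$
Also $\|S_\tau^n-\mathsf M^n\|\le(1+\|S_\tau-\mathsf M\|)^n-1$. Now (2) gives (a), the factor $\Lambda$ being absorbed into $e^{-c\Lambda}$.

For (b), start from $|W_0|/\|W_0\|$ with weight $\|W_0\|\operatorname{sgn}W_0$. At each step, move according to $|K|/\|K\|$ and multiply the weight by $\|K\|\operatorname{sgn}K$. ∎

*Remark.* Theorem 1 remains true if diffusion in $x$ is added. Condition on that noise and include it in the trajectory $\bar x$. Equation (3) is unchanged, and the proof used only the continuity of $\bar x$.

## 6. Proof of Theorem 2

By Theorem 1, it suffices to sample $K^+$ within $\varepsilon/(2n)$ at each step. Let $\eta=(\varepsilon/NTR)^C$. By (2) and the hypothesis, we may assume that $\log(N/\eta)$ is at most any prescribed small constant times $R^2$. In Steps 1–3 we treat $\bar x$, $Z^*$ and $\mathcal S$ as known.

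**Step 1: small clusters.** Fix $u\in\Omega$ and its saddle $Z^*$. Let $m=O(\log(N/\eta))$ and $|F|\le m$. We compute $\Xi_F(0)$ to accuracy $e^{-C'm}$, for any fixed $C'$, at cost $e^{O(m)}$.

Apply Taylor's formula to $t\mapsto\langle e^{t\sum_F\int\Psi_e}\rangle_0/g(0)$ on $[0,1]$. There are at most $2^{|F|+M}$ multi-indices $(n_e)$ with $\sum n_e\le M$. By Lemma 6, the remainder of order $M\le c_1R^2$ is at most $C^{|F|}2^{-M}$. So $M=O(m)$ suffices, and this is within the permitted range.

We estimate each retained term $\langle\prod_e(\int\Psi_e)^{n_e}/n_e!\rangle_0/g(0)$ by Monte Carlo. Insert the Fourier integral for $V_e$ in the proof of Lemma 4(b). This writes $\varphi_{e,\alpha}$ as an average of explicit functions $\rho\,e^{i\zeta\cdot Z}$ with $\zeta$ real. The average is over uniform variables and over $k$ drawn from the normalized measure $|k|_1^2e^{|k|_1}|\mu_e|$. Each of these functions is bounded by $C$ on $\mathcal T_{2R}$, because $|k|_1^3e^{|k|_1/2}\le C|k|_1^2e^{|k|_1}$.

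For every factor $\int\Psi_e$, sample a time, a multi-index and one such function. The proof of Lemma 6 applies to each sample and bounds the estimator by $C^{|F|+M}$. Its value is a Gaussian moment of at most $3M$ linear factors times one exponential. Wick's recursion over subsets of those factors computes it exactly in $e^{O(M)}$ operations. By Hoeffding's inequality, $e^{O(m)}$ samples give the required accuracy, with failure probability at most $e^{-C'm}$.

**Step 2: evaluating $K$.** We follow the truncation method of [17, 18]. Replace $\omega_\gamma$ by $z^{|\gamma|}\omega_\gamma$. By Lemma 7, $\log\Xi_E$ is then holomorphic and bounded by $|E|\le qN$ on $|z|\le2$. Its Taylor polynomial of degree $m$ approximates its value at $z=1$ within $qN2^{-m}$.

This polynomial involves only the weights
$$\omega_\gamma=\sum_{F\subset\gamma}(-1)^{|\gamma\setminus F|}\,\Xi_F(0),\qquad\gamma\text{ connected},\ |\gamma|\le m,$$
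which Step 1 provides. To compute it, write $\Xi_E$ as a product of $|E|$ ratios, and evaluate each modulo $z^{m+1}$ by (11). A set $\gamma$ in (11) calls for at most $q^2|\gamma|$ further ratios, each modulo $z^{m+1-|\gamma|}$. By induction on $m$, the cost is $e^{O(m)}$ per ratio.

Errors of size $\eta'(\eta_0/4)^m$ in the weights change the result by at most $CN\eta'$. This follows from Lemma 7 and the Schwarz lemma along the complex line through the exact and computed weights. By (13), we can therefore evaluate $K(u)$ on $\Omega$ with relative error $\eta$, at cost $\operatorname{poly}(N/\eta)$. The failure probability can be made any fixed power of $\eta$.

**Step 3: sampling.** Run the Gibbs sampler for $K^+$, updating the $2N$ variables in turn. Consider two states at distance $d$ in the supremum norm, and let $e^{-U_1}$ and $e^{-U_2}$ be their conditional densities for one variable. By Proposition 8(ii), $U_i''\ge\frac34$ and $|U_1'-U_2'|\le d/4$. Hence $U_2'(x)\ge U_1'(x-d/3)$ wherever both are defined.

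So the second law is dominated, in likelihood ratio order, by the first law translated by $d/3$. The same holds with the roles exchanged. Under the quantile coupling, the updated values therefore differ by at most $d/3$, and each sweep contracts the distance by a factor of $3$.

After $O(\log(R/\eta))$ sweeps, the chain is within $\eta$ of a stationary copy. Conditional laws at such states differ by $O(R\eta)$ in total variation. One further sweep with maximal couplings makes the copies equal with probability $1-O(NR\eta)$. Since $|\nabla\log K|_\infty\le CR$, each update can be carried out with error $O(\eta)$ by applying Step 2 on a grid of mesh $\eta/R$.

**Step 4: time discretization.** The trajectory $\bar x$ solves an ODE whose vector field has Lipschitz constant $C$. The path $Z^*$ is the fixed point of a contraction with Lipschitz kernel. Euler's method, and Picard iteration with quadrature, compute both to accuracy $\eta''$. The cost is polynomial in $1/\eta''$ and the parameters of the theorem, because $u\in\Omega$ at every step and so all momenta stay polynomially bounded.

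The action $\mathcal S$ and the estimators of Step 1 are Lipschitz in $(\bar x,Z^*)$, with constants $\operatorname{poly}(NR/\eta)$. An error $\eta''$ in the endpoint of the trajectory translates $u$ by $O(\eta''/\ell)$. By Proposition 8(ii), this changes the output law by $O(NR\eta''/\ell)$. Both $R$ and $1/\ell$ are polynomially bounded in $D$ and $1/\hbar$, so a polynomially small $\eta''$ suffices. Summing the errors over the $n$ steps completes the proof. ∎

## 7. Proof of Theorem 3

The potential satisfies the assumption with $q=1$. For a product state, $W(1)$ is a product, so it suffices to treat $N=1$. Put
$$x=\hbar^{1/3}X,\qquad p=\hbar^{2/3}P,\qquad D=\kappa\hbar^{4/3},$$
so that $\Lambda=\kappa^3$. Take the pure Gaussian state whose rescaled Wigner function is $\pi^{-1}e^{-X^2-P^2}$. Equation (1) becomes
$$\partial_tf+\hbar^{1/3}P\partial_Xf=-\kappa Y^2f+i\big[U(X+Y/2)-U(X-Y/2)\big]f, \tag{15}$$
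where $U(X)=V(\hbar^{1/3}X)/\hbar=X^3/18+O(\hbar^{2/3}|X|^5)$.

Let $f_*$ be the function whose Fourier transform in $P$ is
$$\pi^{-1/2}\exp\Big(-X^2-\big(\tfrac14+\kappa t\big)Y^2+it\big(\tfrac16X^2Y+\tfrac1{72}Y^3\big)\Big).$$
For $t\le1$, it solves (15) up to a residual of $L^2$ norm at most $C(1+\kappa)\hbar^{1/3}$. The evolution (15) is an $L^2$ contraction, so
$$\|f(1)-f_*(1)\|_2\le C(1+\kappa)\hbar^{1/3}. \tag{16}$$

Put $a=\kappa+\frac14$, $b=\frac1{24}$ and $\zeta=b^{-1/3}(P+X^2/6+a^2/b)$. Completing the cube in the Fourier integral gives
$$f_*(1)=\pi^{-1/2}e^{-X^2}\,b^{-1/3}\exp\Big(\frac{a\zeta}{b^{2/3}}-\frac{a^3}{3b^2}\Big)\operatorname{Ai}(\zeta).$$
The Airy function is strictly negative on $[-4,-3]$. Hence $f_*(1)\le-e^{-C_1(1+\Lambda)}$ on the region $\{|X|\le1,\ -4\le\zeta\le-3\}$, whose area is an absolute constant.

By (16) and the hypothesis on $\hbar$, the negative part of $f(1)$ has mass at least $e^{-C(1+\Lambda)}$. Since $\int f(1)=1$, we conclude that $\|f(1)\|\ge1+e^{-C(1+\Lambda)}$. ∎

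*Remark.* In this example the classical Fokker–Planck solution $W_{\rm cl}$ satisfies (16) with the term $Y^3/72$ removed from $f_*$. So for fixed $\Lambda\ge1$, lower semicontinuity of the $L^1$ norm gives
$$\liminf_{\hbar\to0}\|W(1)-W_{\rm cl}(1)\|\ge\sup_Ye^{-aY^2}\big|e^{iY^3/72}-1\big|\ge c\Lambda^{-1/2}.$$
Thus the quantum evolution can be at distance $c\Lambda^{-1/2}$ from the classical one while it is within $Ce^{-c\Lambda}$ of a Markov chain.
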